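\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Neckpinches in fractional mean curvature flow]{A short proof of neckpinching \\ in fractional mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cinti, Sinestrari and Valdinoci proved that in every dimension $n\geq 2$ there is an embedded hypersurface of $\R^n$ whose fractional mean curvature flow does not shrink to a point. In particular, Grayson's theorem on plane curves has no fractional analogue. We give a short proof of their result. It rests on the observation that a set contained in a slab has uniformly positive fractional curvature wherever a large ball touches it from outside. This makes a distance function into a barrier, and no estimate on the slope or on the classical curvatures of the barrier is needed.
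\end{abstract}
\maketitle

\section{Introduction}

Fix $n\geq 2$ and $s\in(0,1)$. The \textit{fractional mean curvature} of a set $E\subset\R^n$ at a boundary point $x$ is the principal value
\begin{equation}\label{H}
H^s_E(x):=\lim_{\rho\to0^+}\int_{\R^n\setminus B_\rho(x)}\frac{1-2\chi_E(y)}{|x-y|^{n+s}}\,dy .
\end{equation}
A family of sets $E_t$, with outer normal $\nu$, moves by \textit{fractional mean curvature flow} if
\begin{equation}\label{flow}
\partial_t x\cdot\nu=-H^s_{E_t}(x)\qquad\text{on }\partial E_t .
\end{equation}
This is the gradient flow of the fractional perimeter of \cite{CRS}. Viscosity solutions, defined for all times, were constructed by Imbert \cite{Im}, see also \cite{CMP}. Smooth solutions for short times were obtained by Julin and La Manna \cite{JL}.

Under the classical mean curvature flow, every closed embedded plane curve contracts to a point, by the theorems of Gage and Hamilton \cite{GH} and Grayson \cite{Gr87}. For $n\geq3$, on the other hand, a dumbbell with a thin neck pinches before its two ends disappear \cite{Gr89,An,Eck}. Cinti, Sinestrari and Valdinoci \cite{CSV} discovered that under \eqref{flow} such a \textit{neckpinch} occurs in the plane as well. The purpose of this note is to give a simpler proof of their theorem, which we state in the following explicit form.

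\begin{thm}\label{main}
Let $n\geq2$ and $s\in(0,1)$. There exist a smooth embedded hypersurface $\M_0\subset\R^n$, diffeomorphic to a sphere, and numbers $\tau,\epsilon>0$, such that the viscosity solution $\M_t$ of \eqref{flow} starting from $\M_0$ has the following properties:
\begin{itemize}
\item[(i)] $\M_t$ is disjoint from $\{|x_1|<\epsilon\}$ for all $t\geq\tau$, and $\M_\tau$ has points on both sides of this region;
\item[(ii)] $\M_t$ is empty for large $t$, and $\diam\M_t\geq2\epsilon$ whenever $\M_t$ is not empty.
\end{itemize}
In particular, $\M_t$ does not shrink to a point.
\end{thm}

By (i), $\M_\tau$ is disconnected, so the evolution cannot remain smooth and embedded on the whole of $[0,\tau]$.

As in \cite{CSV} and in the classical constructions, we keep the ends of a dumbbell alive with two inner balls and close its neck with an outer barrier. The difficulty lies in the outer barrier. In \cite{CSV} it is the region between two arctangent profiles. Its fractional curvature is bounded below through an estimate for perturbed strips with small slope and small classical curvatures. That estimate is proved by trapping the boundary between paraboloids in rotated coordinates and splitting the integral \eqref{H} into several regions.

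Our barrier is instead the distance from a closed set. Its superlevel sets have corners, but they have exterior tangent balls by the very definition of distance. For a set lying in a slab, one large exterior ball is enough to make the curvature positive, as we see by pairing the points $x+z$ and $x-z$ in \eqref{H}. This is Proposition~\ref{estimate}, and it contains the only integral estimate of the paper. We do not use the explicit evolution of balls either, and the only results we quote are Imbert's basic theorems on viscosity solutions.

The ingredients have antecedents. The closest one to Proposition~\ref{estimate} is due to Bucur, Lombardini and Valdinoci \cite[Theorem 1.2]{BLV}. They show that an exterior tangent ball forces positive curvature when $s$ is small and the set occupies less than a half-space at infinity. The idea of cancelling a tangent ball against its reflection is used there and in \cite{DOV}. For the flow, Cesaroni, Dipierro, Novaga and Valdinoci use the parallel sets of a regular set with positive curvature as barriers \cite[Section 2]{CDNV}. They also use pairs of almost tangent discs that move towards each other \cite[Section 8]{CDNV}. In both cases their aim is to exclude fattening. Further results on the flow can be found in the survey \cite{Ci} and, for the behaviour near shrinking spheres, in \cite{CN}.

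The note has three more sections:
\begin{itemize}
\item Section \ref{visc} collects the definitions and the facts from \cite{Im} that we need;
\item Section \ref{slab} contains the curvature estimate and the resulting barrier;
\item Section \ref{pinch} contains the proof of Theorem \ref{main}.
\end{itemize}

\section{Level set solutions and the comparison principle}\label{visc}

In the level set formulation, one looks for a function $u(x,t)$ all of whose superlevel sets move by \eqref{flow}, that is,
\begin{equation}\label{eq}
\partial_t u+H^s_{\{u(\cdot,t)>u(x,t)\}}(x)\,|Du|=0\qquad\text{in }\R^n\times(0,+\infty).
\end{equation}
We only deal with continuous functions, for which the definition of \cite{Im} reads as follows.

\begin{definition}\label{def}
A continuous function $v$ on $\R^n\times[0,+\infty)$ is a viscosity supersolution of \eqref{eq} if the following holds. Whenever $\phi$ is smooth, $\phi\leq v$, and $\phi(x,t)=v(x,t)$ at a point with $t>0$, then at that point
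\[
\partial_t\phi\geq
\begin{cases}
-H^s_F(x)\,|D\phi| &\text{if }D\phi\neq0,\\
0&\text{if }D\phi=0,
\end{cases}
\qquad\text{where } F:=\{y:\phi(y,t)>\phi(x,t)\}.
\]
A function $v$ is a subsolution if $-v$ is a supersolution, and it is a solution if it is both.
\end{definition}

When $D\phi(x,t)\neq0$, the set $F$ is smooth near $x$, so $H^s_F(x)$ is well defined. Equation \eqref{eq} is the one studied in \cite{Im}, with unit mobility, no forcing term, and measure $2|z|^{-n-s}\,dz$.

\begin{prop}[Theorems 2, 3 and 6 in \cite{Im}]\label{imbert}
Let $u_0:\R^n\to\R$ be bounded and Lipschitz continuous.
\begin{itemize}
\item[(a)] If $w$ is a bounded subsolution, $v$ is a bounded supersolution, and $w(\cdot,0)\leq u_0\leq v(\cdot,0)$, then $w\leq v$.
\item[(b)] There is a unique bounded continuous solution $u$ with $u(\cdot,0)=u_0$.
\item[(c)] The sets $\{u(\cdot,t)>0\}$ and $\{u(\cdot,t)<0\}$ depend on $u_0$ only through $\{u_0>0\}$ and $\{u_0<0\}$.
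\end{itemize}
\end{prop}

Let $E_0$ be a compact set with smooth boundary $\M_0$, and let
\[
\delta(x):=\dist(x,\R^n\setminus E_0)-\dist(x,E_0)
\]
be its signed distance function, which is $1$-Lipschitz. From now on, $u$ denotes the solution with initial datum $u_0:=\max\{\delta,-1\}$. The \textit{viscosity solution of \eqref{flow}} starting from $\M_0$ is
\[
\M_t:=\{x\in\R^n: u(x,t)=0\}.
\]
By (c), any other admissible datum with the same sign as $u_0$ gives the same sets $\M_t$.

\section{The nonlocal curvature of sets in a slab}\label{slab}

The constants $R$ and $c$ in the next statement stay fixed for the rest of the paper.

\begin{prop}\label{estimate}
There exist $R>1$ and $c>0$, depending only on $n$ and $s$, with the following property. Let $F\subset\{|y_n|\leq2\}$ be a measurable set which is smooth near $x\in\partial F$. Suppose that $F\cap B_r(p)=\varnothing$ for a point $p$ with $r:=|x-p|\geq R-1$. Then
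\[
H^s_F(x)\geq c .
\]
\end{prop}

\begin{proof}
Averaging over $z$ and $-z$ in \eqref{H} gives
\[
H^s_F(x)=\lim_{\rho\to0^+}\int_{|z|\geq\rho}\frac{m(z)}{|z|^{n+s}}\,dz,
\qquad m(z):=1-\chi_F(x+z)-\chi_F(x-z)\geq-1 .
\]
If $|z_n|>4$, both points $x\pm z$ lie outside the slab, so $m(z)=1$. Next, set
\[
e:=\frac{x-p}{r},\qquad N:=\{z:|z|^2\geq2r|e\cdot z|\}.
\]
Since $|x\pm z-p|^2=r^2\pm2r\,e\cdot z+|z|^2$, for $z\notin N$ one of the points $x\pm z$ lies in $B_r(p)$, so $m(z)\geq0$. Altogether,
\[
m\geq\chi_{\{|z_n|>4\}}-\chi_N .
\]
The number $a:=\int_{\{|z_n|>4\}}|z|^{-n-s}\,dz$ is positive and finite. In polar coordinates,
\[
\int_N\frac{dz}{|z|^{n+s}}=\int_{\mathbb S^{n-1}}\int_{2r|e\cdot\theta|}^{+\infty}\frac{d\rho}{\rho^{1+s}}\,d\theta=\frac{b}{r^{s}},
\qquad b:=\frac{1}{2^s s}\int_{\mathbb S^{n-1}}\frac{d\theta}{|\theta_n|^{s}},
\]
and $b$ is finite because $s<1$. Hence $H^s_F(x)\geq a-br^{-s}$, and it suffices to take $c:=a/2$ and $R:=1+(b/c)^{1/s}$.
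\end{proof}

It follows that a set confined to a slab recedes, with speed at least $c$, from all points that are sufficiently far from it.

\begin{cor}\label{barrier}
Let $P$ be a closed set containing $\{|y_n|\geq R+1\}$, and let $d:=\dist(\cdot,P)$. If $\dist(E_0,P)\geq R$, then
\[
u(x,t)\leq v(x,t):=\max\{d(x)-R-ct,\,-1\}\qquad\text{for all }x\in\R^n,\ t\geq0 .
\]
\end{cor}

\begin{proof}
For $p\in P$ we have $\delta(p)\leq-R$, and so $\delta(x)\leq|x-p|-R$. Minimizing over $p$ gives $u_0\leq v(\cdot,0)$. Moreover $v$ is bounded, because
\begin{equation}\label{height}
d(y)\leq\max\{R+1-|y_n|,\,0\}\qquad\text{for all }y\in\R^n.
\end{equation}
By Proposition \ref{imbert}(a), it remains to check that $v$ is a supersolution.

Let $\phi$, $(x,t)$ and $F$ be as in Definition \ref{def}, and put $r:=d(x)$. If $r<R-1$, then $v$ is constant near $(x,t)$. Thus $\phi$ has a local maximum there, and $\partial_t\phi=0$, $D\phi=0$, as required.

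Suppose that $r\geq R-1$. Choose $p\in P$ with $|x-p|=r$ and set $e:=(x-p)/r$. For small $h$ of either sign we have $d(x+che)\leq|x+che-p|=r+ch$, and therefore
\[
\phi(x+che,t+h)\leq v(x+che,t+h)\leq v(x,t)=\phi(x,t).
\]
Differentiating at $h=0$, we obtain
\begin{equation}\label{speed}
\partial_t\phi=-c\,e\cdot D\phi\geq-c\,|D\phi|\qquad\text{at }(x,t).
\end{equation}
This settles the case $D\phi(x,t)=0$.

If $D\phi(x,t)\neq0$, take any $y\in F$. Then $v(y,t)\geq\phi(y,t)>v(x,t)$, so $d(y)>r$. This implies $|y-p|>r$ and, by \eqref{height}, $|y_n|<R+1-r\leq2$. Proposition \ref{estimate} now gives $H^s_F(x)\geq c$, and \eqref{speed} yields $\partial_t\phi\geq-H^s_F(x)|D\phi|$.
\end{proof}

\section{The pinching dumbbell}\label{pinch}

For the two ends of the dumbbell, we only need to know that a ball does not disappear at once.

\begin{lem}\label{ball}
There exists $\tau>0$, depending only on $n$ and $s$, such that if $B_{1/2}(q)\subset E_0$, then $u(q,t)>0$ for all $t\in[0,\tau]$.
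\end{lem}

\begin{proof}
Let $w$ be the solution with initial datum $\max\{\frac12-|x|,-1\}$. By continuity, there is $\tau>0$ such that $w(0,t)>0$ on $[0,\tau]$. Since $\delta(x)\geq\frac12-|x-q|$, translation invariance and Proposition \ref{imbert}(a) give $u(x,t)\geq w(x-q,t)$. The claim follows by taking $x=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $\tau$ as in Lemma \ref{ball}, set
\[
\epsilon:=\tfrac12\min\{1,c\tau\},\qquad L:=R+2 .
\]
Choose a smooth even function $g:\R\to[\epsilon,1]$ with $g=\epsilon$ on $[-R,R]$ and $g=1$ outside $(-R-1,R+1)$. Writing $x=(x_1,\bar x)\in\R\times\R^{n-1}$, define
\[
E_0:=\left\{x\in\R^n:\ \frac{x_1^2}{4L^2}+\frac{|\bar x|^2}{g(x_1)^2}\leq1\right\},\qquad\M_0:=\partial E_0 .
\]
The hypersurface $\M_0$ is the image of an ellipsoid under the diffeomorphism $(x_1,\bar x)\mapsto(x_1,g(x_1)\bar x)$ of $\R^n$, so it is a smooth embedded sphere. On the balls $B_{1/2}(\pm Le_1)$ we have $g(x_1)=1$, $|x_1|/(2L)\leq3/4$ and $|\bar x|\leq1/2$. Hence these balls lie in $E_0$, and Lemma \ref{ball} gives
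\begin{equation}\label{ends}
u(\pm Le_1,t)>0\qquad\text{for }0\leq t\leq\tau .
\end{equation}

To close the neck, we take for $P$ the exterior of a slab together with two slits pointing at the neck:
\[
P:=\{|y_n|\geq R+1\}\cup\{y_1=0,\ |y_n|\geq R+\epsilon\}.
\]
Every $x\in E_0$ has $|x_n|\leq1$, and it satisfies either $|x_1|\geq R$ or $|x_n|\leq\epsilon$. Therefore $\dist(E_0,P)\geq R$, and Corollary \ref{barrier} shows that $u(x,t)<0$ whenever $d(x)<R+ct$. By \eqref{height}, this gives
\begin{equation}\label{outside}
u(x,t)<0\qquad\text{if }|x_n|>1\text{ or }t>1/c .
\end{equation}
Furthermore, any point $x$ can be brought into $P$ by setting its first coordinate to zero and changing its last coordinate by at most $R+\epsilon$. Thus $d(x)\leq|x_1|+R+\epsilon$. Since $2\epsilon\leq c\tau$, we obtain
\begin{equation}\label{neck}
u(x,t)<0\qquad\text{if }|x_1|<\epsilon\text{ and }t\geq\tau .
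\end{equation}

For $t\leq\tau$, by \eqref{ends} and \eqref{outside}, the function $u(\cdot,t)$ changes sign on each of the hyperplanes $\{x_1=\pm L\}$. So $\M_t$ meets both of them. Together with \eqref{neck}, this proves (i). It also shows that $\diam\M_t\geq2L>2\epsilon$ for $t\leq\tau$.

Finally, $u$ is even in $x_1$, by the symmetry of $E_0$ and uniqueness. If $t\geq\tau$ and $(x_1,\bar x)\in\M_t$, then also $(-x_1,\bar x)\in\M_t$, and by \eqref{neck} these two points are at distance at least $2\epsilon$. Since $\M_t$ is empty for $t>1/c$ by \eqref{outside}, this proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S. B. Angenent, \textit{Shrinking doughnuts}, in: Nonlinear diffusion equations and their equilibrium states, 3, Birkh\"auser, Boston, 1992, 21--38.

\bibitem{BLV} C. Bucur, L. Lombardini, E. Valdinoci, \textit{Complete stickiness of nonlocal minimal surfaces for small values of the fractional parameter}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 655--703; arXiv:1612.08295.

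\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, O. Savin, \textit{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.

\bibitem{CDNV} A. Cesaroni, S. Dipierro, M. Novaga, E. Valdinoci, \textit{Fattening and nonfattening phenomena for planar nonlocal curvature flows}, Math. Ann. 375 (2019), 687--736; arXiv:1806.04778.

\bibitem{CN} A. Cesaroni, M. Novaga, \textit{Stability and bifurcation of shrinking spheres for the fractional mean curvature flow}, preprint (2026), arXiv:2611.30246.

\bibitem{CMP} A. Chambolle, M. Morini, M. Ponsiglione, \textit{Nonlocal curvature flows}, Arch. Ration. Mech. Anal. 218 (2015), 1263--1329.

\bibitem{Ci} E. Cinti, \textit{The fractional mean curvature flow}, Bruno Pini Math. Anal. Semin. 11 (2020).

\bibitem{CSV} E. Cinti, C. Sinestrari, E. Valdinoci, \textit{Neckpinch singularities in fractional mean curvature flows}, Proc. Amer. Math. Soc. 146 (2018), 2637--2646; arXiv:1607.08032.

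\bibitem{DOV} S. Dipierro, F. Onoue, E. Valdinoci, \textit{(Dis)connectedness of nonlocal minimal surfaces in a cylinder and a stickiness property}, arXiv:2010.00798.

\bibitem{Eck} K. Ecker, \textit{Regularity theory for mean curvature flow}, Birkh\"auser, Boston, 2004.

\bibitem{GH} M. Gage, R. S. Hamilton, \textit{The heat equation shrinking convex plane curves}, J. Differential Geom. 23 (1986), 69--96.

\bibitem{Gr87} M. A. Grayson, \textit{The heat equation shrinks embedded plane curves to round points}, J. Differential Geom. 26 (1987), 285--314.

\bibitem{Gr89} M. A. Grayson, \textit{A short note on the evolution of a surface by its mean curvature}, Duke Math. J. 58 (1989), 555--558.

\bibitem{Im} C. Imbert, \textit{Level set approach for fractional mean curvature flows}, Interfaces Free Bound. 11 (2009), 153--176; arXiv:0807.2627.

\bibitem{JL} V. Julin, D. A. La Manna, \textit{Short time existence of the classical solution to the fractional mean curvature flow}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 983--1016.

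\end{thebibliography}

\end{document}
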